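\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\opname}[1]{\operatorname{\mathsf{#1}}}
\newcommand{\proj}{\opname{proj}}
\newcommand{\add}{\opname{add}}
\newcommand{\fpr}{\opname{pr}}
\newcommand{\Hom}{\opname{Hom}}
\newcommand{\End}{\opname{End}}
\newcommand{\rad}{\opname{rad}}
\newcommand{\im}{\opname{im}}
\newcommand{\cok}{\opname{cok}}
\newcommand{\lk}{\opname{lk}}
\newcommand{\des}{\opname{des}}
\newcommand{\ce}{{\mathcal E}}
\newcommand{\cf}{{\mathcal F}}
\newcommand{\cg}{{\mathcal G}}
\newcommand{\ch}{{\mathcal H}}
\newcommand{\ck}{{\mathcal K}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cs}{{\mathcal S}}
\newcommand{\ct}{{\mathcal T}}
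\newcommand{\cx}{{\mathcal X}}
\newcommand{\del}{\partial}
\numberwithin{equation}{section}

\begin{document}

\title[From 2-term complexes to edge subdivisions]{From 2-term complexes to edge subdivisions: Gal's conjecture for $\tau$-tilting finite algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a $\tau$-tilting finite algebra over an arbitrary field, the $g$-fan is shown to arise from the fan of coordinate orthants by repeatedly inserting the sum of two adjacent rays. It follows that the conjectures of Gal and of Nevo--Petersen on $\gamma$-vectors hold for the flag sphere of 2-term presilting complexes, and that the $\gamma$-vector does not increase on passing to a quotient algebra. The subdivisions are produced by presentation functors, similar to one of Yang, with values in 2-term complexes over hereditary algebras with two simple modules. The results carry over to relative cluster-tilting theory in algebraic triangulated categories. A variant of the subdivision argument proves the $\gamma$-positivity of the Eulerian polynomials of all finite Coxeter groups without using their classification.\\
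{\bf MSC 2020 classification:} 16G10, 05E45, 18G80, 20F55.\\
{\bf Keywords:} 2-term silting complex, $g$-fan, flag sphere, $\gamma$-vector, edge subdivision.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $k$ be a field and $A$ a finite-dimensional $k$-algebra with $n$ simple modules. The indecomposable 2-term presilting complexes over $A$ are the vertices of a simplicial complex $\Delta(A)$, in which a set of vertices is a face if its direct sum is presilting. Their classes in the Grothendieck group realise $\Delta(A)$ as a fan $\cf(A)$ in $\mathbb{R}^n$, the \emph{$g$-fan}. The algebra $A$ is \emph{$\tau$-tilting finite} if $\Delta(A)$ is finite, and then $\Delta(A)$ triangulates the sphere $S^{n-1}$ \cite{DIJ}. This sphere is \emph{flag}: a set of pairwise adjacent vertices is a face. Examples are the cluster complexes and the Coxeter complexes of type ADE \cite{AIR,Mizuno} and the finite non-kissing complexes \cite{PPP}.

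The \emph{$h$-polynomial} of a triangulation $\Delta$ of $S^{n-1}$ is palindromic, so there are unique integers $\gamma_i=\gamma_i(\Delta)$ with
\begin{equation}\label{eq:gamma}
h(\Delta):=\sum_{F\in\Delta}t^{|F|}(1-t)^{n-|F|}=\sum_{0\leq i\leq n/2}\gamma_i\,t^i(1+t)^{n-2i}.
\end{equation}
Gal \cite{Gal} conjectured that all $\gamma_i$ are non-negative when $\Delta$ is flag. The case $i=n/2$ is the Charney--Davis conjecture \cite{CD}. Nevo and Petersen \cite{NP} proposed the stronger statement that $(\gamma_i)$ is the $f$-vector of a simplicial complex, and even of a flag complex. Postnikov, Reiner and Williams \cite{PRW} conjectured that the $\gamma_i$ do not decrease when one flag sphere is subdivided into another.

In this paper we prove the conjectures of Gal and of Nevo--Petersen for all the spheres $\Delta(A)$, and that of Postnikov--Reiner--Williams for the subdivisions coming from quotient algebras. They follow from a structure theorem for $g$-fans. An \emph{edge subdivision} of a unimodular fan is the star subdivision at $a+b$, where $a$ and $b$ are the primitive generators of a 2-dimensional cone.

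\begin{theorem}[{Theorem~\ref{thm:subdivision}}]
\label{thm:main-1}
Let $A$ be $\tau$-tilting finite and let $I\subseteq\rad A$ be an ideal. Then $\cf(A)$ is obtained from $\cf(A/I)$ by finitely many edge subdivisions. In particular, $\cf(A)$ is obtained in this way from the fan of coordinate orthants.
\end{theorem}

Thus the toric variety of $\cf(A)$ arises from a product of projective lines by successive blow-ups along invariant centres of codimension two, and $\Delta(A)$ is dual to a 2-truncated cube in the sense of \cite{BV}.

\begin{theorem}[{Theorem~\ref{thm:gamma} and Corollary~\ref{cor:rigid}}]
\label{thm:main-2}
Let $A$ be $\tau$-tilting finite.
\begin{itemize}
\item[(a)] $\gamma_i(\Delta(A))\geq 0$ for all $i$.
\item[(b)] There is a flag complex which has exactly $\gamma_i(\Delta(A))$ faces of cardinality $i$, for all $i$.
\item[(c)] $\gamma_i(\Delta(A/I))\leq\gamma_i(\Delta(A))$ for all $i$ and all ideals $I$.
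\end{itemize}
Moreover, (a) and (b) hold for the complex of relative rigid objects attached to a rigid object of a Hom-finite idempotent-complete algebraic triangulated category, whenever this complex is finite.
\end{theorem}

For a general $\tau$-tilting finite algebra it was known that $\Delta(A)$ is shellable \cite{DIJ} and polytopal \cite{Fei,AHIKM1}, and that $h(\Delta(A))$, whose coefficients count semibricks, is unimodal \cite{AHIKM1}. The case $i=n/2$ of (a) can be deduced from the theorem of Leung and Reiner on locally convex fans \cite{LR}. To the best of our knowledge, (a) and (b) in full were known only for particular families. Among these are Coxeter complexes, treated type by type in \cite{Stembridge,NP}, and cluster complexes, which Gorsky \cite{Gorsky} showed to be dual to 2-truncated cubes. The finite $g$-fans with $n=2$ are classified in \cite{AHIKM2}. We make no claim about flag spheres in general.

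\medskip
One step of our proof resembles a construction of Yang \cite{Yang}. He sends an object finitely presented by a rigid object $M$ to its presentation, viewed as a 2-term complex over $\End(M)$. The resulting functor is full and dense, has a square-zero kernel, and computes extensions. Hence indecomposability and rigidity can be read off from the presentation. We construct such a functor for objects presented by two complexes $X_a$ and $X_b$ which need not be rigid, and whose differentials are specified only modulo a bimodule of errors (Proposition~\ref{prop:functor}). Its values are 2-term complexes over a hereditary algebra with two simple modules, and the $g$-fan of that algebra tells us how to subdivide the edge $\{a,b\}$. Shrinking a bimodule by one simple quotient at a time is the reduction method for matrix problems of Kleiner--Roiter and Drozd \cite{KR,Drozd}, in the form given by Crawley-Boevey \cite{CB}. What we add is that the reduction can be run on all cones of a fan at once, and that it then produces exactly the $g$-fan.

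\medskip
The same way of cutting cones works for reflection arrangements, crystallographic or not.

\begin{theorem}[{Theorem~\ref{thm:coxeter}}]
\label{thm:main-3}
For a finite Coxeter group $W$ of rank $n$, the Eulerian polynomial $\sum_{w\in W}t^{\des(w)}$ is a non-negative integer combination of the polynomials $t^i(1+t)^{n-2i}$.
\end{theorem}

This statement is Stembridge's \cite{Stembridge}, and only the proof is new. It does not use the classification of finite Coxeter groups. Such a proof is asked for in the survey \cite{Ath18}.

\medskip
\noindent{\it Notation.}
Modules are right modules. We write $\proj A$ for the category of finitely generated projective $A$-modules, $\ch^b(\proj A)$ for its bounded homotopy category and $\Sigma$ for the shift. We identify $K_0(\proj A)$ with $\mathbb{Z}^n$ by means of the indecomposable projectives. A fan is \emph{unimodular} if each of its cones is generated by part of a basis of $\mathbb{Z}^n$, and its rays are then identified with their primitive generators. The cone generated by a set $U$ is denoted by $\langle U\rangle$.

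\section{The $g$-fan and edge subdivisions}

In this section we fix notation for 2-term complexes and collect the facts on $g$-fans and on edge subdivisions that will be used.

\subsection{2-term complexes}

A \emph{2-term complex} $X$ is a morphism $d_X\colon X^{-1}\to X^0$ in $\proj A$. Its class is $[X]=[X^0]-[X^{-1}]$. For two such complexes put
\begin{align*}
C^0(X,Y)&=\Hom_A(X^{-1},Y^{-1})\oplus\Hom_A(X^0,Y^0),\\
C^1(X,Y)&=\Hom_A(X^{-1},Y^0).
\end{align*}
Their elements are composed as graded maps. Define
\[
\del\colon C^0(X,Y)\longrightarrow C^1(X,Y),\qquad \del\varphi=d_Y\varphi-\varphi d_X.
\]
The kernel of $\del$ consists of the chain maps, and its cokernel is $\Hom_{\ch^b(\proj A)}(X,\Sigma Y)$. We have
\begin{equation}\label{eq:leibniz}
\del(\psi\varphi)=(\del\psi)\varphi+\psi(\del\varphi).
\end{equation}
The complex $X$ is \emph{presilting} if $\del\colon C^0(X,X)\to C^1(X,X)$ is surjective.

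We call $X$ \emph{minimal} if $d_X$ is a radical morphism. Every 2-term complex is homotopy equivalent to a minimal one. A minimal complex is indecomposable in $\ch^b(\proj A)$ if and only if its ring of chain endomorphisms is local. If $X$ is minimal and presilting, then every element of $C^1(X,X)$ is radical, so $X^{-1}$ and $X^0$ have no non-zero common direct summand.

\subsection{The fan}

We use the following results, see \cite{AIR,DIJ,Asai,AHIKM1}.

\begin{theorem}
\label{thm:known}
\begin{itemize}
\item[(a)] A 2-term presilting complex is determined up to homotopy equivalence by its class.
\item[(b)] The cones $\langle[U_1],\ldots,[U_m]\rangle$, where $\{U_1,\ldots,U_m\}$ runs through the faces of $\Delta(A)$, form a unimodular fan $\cf(A)$ with underlying simplicial complex $\Delta(A)$.
\item[(c)] If $A$ is $\tau$-tilting finite, then $\cf(A)$ is complete and every quotient algebra of $A$ is $\tau$-tilting finite.
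\end{itemize}
\end{theorem}

If $A$ is semisimple, then $\cf(A)$ is the fan of coordinate orthants and $\Delta(A)$ is the boundary of the $n$-dimensional cross-polytope.

\subsection{Edge subdivisions}

Let $\{a,b\}$ be an edge of a simplicial complex $\Delta$. The \emph{edge subdivision} of $\Delta$ at $\{a,b\}$ has one new vertex $c$. For each $U$ in the link $\lk_\Delta\{a,b\}$, the face $U\cup\{a,b\}$ is replaced by the three faces
\[
U\cup\{c\},\qquad U\cup\{a,c\},\qquad U\cup\{b,c\}.
\]
For a unimodular fan we take $c=a+b$ and obtain a unimodular fan with the same support.

\begin{lemma}
\label{lem:plane}
Let $\langle a,b\rangle$ be a 2-dimensional cone of a unimodular fan $\cf$. Let $c_0=a,c_1,\ldots,c_l=b$ be vectors in $\mathbb{N}a+\mathbb{N}b$, ordered by slope, such that any two consecutive ones form a basis of $\mathbb{Z}a+\mathbb{Z}b$. Replace each cone $\langle U,a,b\rangle$ of $\cf$ by the cones $\langle U,c_i,c_{i+1}\rangle$ and their faces. The resulting fan is obtained from $\cf$ by $l-1$ edge subdivisions.
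\end{lemma}
\begin{proof}
Let $l\geq 2$ and put $|pa+qb|=p+q$. Let $i$ be the least index for which $|c_i|$ is maximal. Then $0<i<l$. Since $\det(c_{i-1},c_i)=\det(c_i,c_{i+1})=1$, we have $c_{i-1}+c_{i+1}=mc_i$ for a positive integer $m$. The choice of $i$ forces $m=1$. Thus $c_{i-1},c_{i+1}$ is a basis with sum $c_i$. Omit $c_i$ and use induction on $l$.
\end{proof}

Let $\cs_n$ be the class of simplicial complexes obtained from the boundary of the $n$-dimensional cross-polytope by finitely many edge subdivisions. Part (a) of the next proposition goes back to \cite{Gal,BV}, and we include its short proof. Part (b) is the main theorem of Aisbett and Volodin \cite{AV}.

\begin{proposition}
\label{prop:combinatorics}
Let $\Delta\in\cs_n$.
\begin{itemize}
\item[(a)] If $\Delta'$ is an edge subdivision of $\Delta$, then $0\leq\gamma_i(\Delta)\leq\gamma_i(\Delta')$ for all $i$.
\item[(b)] There is a flag complex with exactly $\gamma_i(\Delta)$ faces of cardinality $i$, for all $i$.
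\end{itemize}
\end{proposition}
\begin{proof}[Proof of (a)]
Let $\Delta'$ be the subdivision at $\{a,b\}$. The link of $c$ in $\Delta'$ is the suspension of $\lk_\Delta\{a,b\}$. The link of any other vertex $v$ is isomorphic to $\lk_\Delta v$ or to an edge subdivision of it. Suspension takes $\cs_{m}$ into $\cs_{m+1}$. By induction on $n$ and on the number of subdivisions, links of vertices in members of $\cs_n$ therefore lie in $\cs_{n-1}$, and links of edges lie in $\cs_{n-2}$.

Counting faces gives $h(\Delta')=h(\Delta)+t\,h(\lk_\Delta\{a,b\})$, that is,
\[
\gamma_i(\Delta')=\gamma_i(\Delta)+\gamma_{i-1}(\lk_\Delta\{a,b\}).
\]
The cross-polytope has $h$-polynomial $(1+t)^n$, so the same induction proves (a).
\end{proof}

\section{From 2-term complexes to edge subdivisions}

In this section we prove Theorem~\ref{thm:main-1}. We attach to each ray of a fan a 2-term complex whose differential is known up to an error term, and we reduce the space of errors to zero step by step.

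\smallskip
Throughout this section $A$ is $\tau$-tilting finite. Until Theorem~\ref{thm:subdivision} we also assume that $k$ is infinite.

\subsection{Perturbations}

Let $\cx=(X_v)_{v\in V}$ be a finite family of 2-term complexes, and let subspaces $\cR(X_v,X_w)\subseteq C^1(X_v,X_w)$ be given for all $v,w\in V$. By a \emph{sum} we mean a finite direct sum of members of $\cx$, together with its decomposition. For sums $X$ and $Y$, let $\cR(X,Y)$ be the space of matrices with entries in the given subspaces, and put
\[
\ck(X,Y)=\{\varphi\in C^0(X,Y)\mid\del\varphi\in\cR(X,Y)\}.
\]
For $r\in\cR(X,X)$, the \emph{perturbation} $X\langle r\rangle$ is the complex with the same terms as $X$ and with differential $d_X+r$. The map $\del$ of the pair $(X\langle r\rangle,Y\langle s\rangle)$ is
\[
\del_{r,s}\varphi=\del\varphi+s\varphi-\varphi r.
\]
We call $(\cx,\cR)$ a \emph{system} if the following conditions hold for all sums.
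\begin{itemize}
\item[(A1)] $\cR$ is closed under composition with $\ck$ on either side.
\item[(A2)] If $r\in\cR(X,X)$, $s\in\cR(Y,Y)$ and $\varphi\in C^0(X,Y)$ satisfy $\del_{r,s}\varphi\in\cR(X,Y)$, then $\varphi\in\ck(X,Y)$.
\end{itemize}
By \eqref{eq:leibniz} and (A1), $\ck$ is then an additive category whose objects are the sums, and $\cR$ is a $\ck$-bimodule. A pair $(X,Y)$ of sums is \emph{transversal} if
\[
\cR(X,Y)+\im\del=C^1(X,Y).
\]
This holds if and only if it holds for each summand $X_v$ of $X$ and each summand $X_w$ of $Y$.

\begin{lemma}
\label{lem:perturbation}
Let $(\cx,\cR)$ be a system, and let $X\langle r\rangle$ and $Y\langle s\rangle$ be perturbations of sums.
\begin{itemize}
\item[(a)] The preimage of $\cR(X,Y)$ under $\del_{r,s}$ is $\ck(X,Y)$.
\item[(b)] If $(X,Y)$ is transversal, then $\cR(X,Y)+\im\del_{r,s}=C^1(X,Y)$.
\end{itemize}
\end{lemma}
\begin{proof}
The two inclusions in (a) are (A1) and (A2). By (a), the map $C^0(X,Y)\to C^1(X,Y)/\cR(X,Y)$ induced by $\del_{r,s}$ has the same kernel for all $r$ and $s$. Hence its rank is constant, which gives (b).
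\end{proof}

\begin{lemma}
\label{lem:presilting}
Let $(\cx,\cR)$ be a system and $X$ a member of $\cx$. Assume that $[X]\neq0$, that $\ck(X,X)$ is local and that $(X,X)$ is transversal. Then some perturbation of $X$ is an indecomposable presilting complex. In particular, $[X]$ is a ray of $\cf(A)$.
\end{lemma}
\begin{proof}
As $\cf(A)$ is complete and unimodular, there is a minimal presilting complex $U$ with $[U]=[X]$. The terms of $U$ have no common summand, so there is $P\in\proj A$ with $X^i\cong U^i\oplus P$ for $i=-1,0$. Let $\Omega$ be the Zariski open subset of $C^1(X,X)$ formed by the differentials which make $X^{-1}\to X^0$ presilting. It is non-empty, because it contains the differential of $U\oplus(P\xrightarrow{1}P)$.

Let $G$ be the group of units of $C^0(X,X)$. The morphism of varieties
\[
G\times\cR(X,X)\longrightarrow C^1(X,X),\qquad (g,r)\longmapsto g(d_X+r)g^{-1},
\]
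has differential $(\varphi,r)\mapsto r-\del\varphi$ at $(1,0)$. This differential is surjective by transversality, so the morphism is dominant. The preimage of $\Omega$ is thus a non-empty open subset of an affine space, and it has a $k$-point $(g,r)$ since $k$ is infinite. Then $X\langle r\rangle$ is presilting.

By (A2), the chain endomorphisms of $X\langle r\rangle$ form a subalgebra of the finite-dimensional local algebra $\ck(X,X)$, and hence a local algebra. Since $[X]\neq0$, the complex $X\langle r\rangle$ is not contractible. So it is indecomposable in $\ch^b(\proj A)$.
\end{proof}

Now let $\cR'\subseteq\cR$ be a $\ck$-subbimodule. For perturbations $X\langle r\rangle$ and $Y\langle s\rangle$ put $\cR'(X\langle r\rangle,Y\langle s\rangle)=\cR'(X,Y)$, and let
\[
\bar\del_{r,s}\colon\ck(X,Y)\longrightarrow\cR(X,Y)/\cR'(X,Y)
\]
be the map induced by $\del_{r,s}$.

\begin{lemma}
\label{lem:refinement}
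Let $\cx'$ be any finite family of perturbations of sums. Then $(\cx',\cR')$ is a system, and its category $\ck'$ is given by
\[
\ck'(X\langle r\rangle,Y\langle s\rangle)=\ker\bar\del_{r,s}\subseteq\ck(X,Y).
\]
If $(X,Y)$ is transversal for $\cR$ and $\bar\del_{r,s}$ is surjective, then $(X\langle r\rangle,Y\langle s\rangle)$ is transversal for $\cR'$.
\end{lemma}
\begin{proof}
A sum of members of $\cx'$ is again a perturbation of a sum of members of $\cx$. The formula for $\ck'$ follows from Lemma~\ref{lem:perturbation}(a), and it implies (A1) for $\cR'$.

Suppose that $\del_{r+r',s+s'}\varphi\in\cR'$, with $r'$ and $s'$ in $\cR'$. Then $\varphi\in\ck$ by (A2), so $s'\varphi-\varphi r'\in\cR'$. Hence $\del_{r,s}\varphi\in\cR'$, which proves (A2) for $\cR'$.

Finally, surjectivity of $\bar\del_{r,s}$ gives $\cR(X,Y)\subseteq\cR'(X,Y)+\im\del_{r,s}$. So the last assertion follows from Lemma~\ref{lem:perturbation}(b).
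\end{proof}

\subsection{Frames}

Let $\cf$ be a finite complete unimodular fan in $\mathbb{R}^n$ with set of rays $V$. A \emph{frame} on $\cf$ is a system $((X_v)_{v\in V},\cR)$ which satisfies two more conditions.
\begin{itemize}
\item[(A3)] For each $v\in V$ we have $[X_v]=v$, and $\ck(X_v,X_v)$ is local.
\item[(A4)] If $v$ and $w$ lie in a common cone of $\cf$, the case $v=w$ included, then $(X_v,X_w)$ is transversal.
\end{itemize}

\begin{lemma}
\label{lem:first}
For any ideal $I\subseteq\rad A$ there is a frame on $\cf(A/I)$.
\end{lemma}
\begin{proof}
The fan $\cf(A/I)$ is finite and complete by Theorem~\ref{thm:known}(c). Denote reduction modulo $I$ by a bar. It identifies the Grothendieck groups of $\proj A$ and $\proj A/I$, and the maps $C^i(X,Y)\to C^i(\bar X,\bar Y)$ are surjective. So for each ray $v$ we can choose $X_v$ such that $\bar X_v$ is the minimal indecomposable presilting complex of class $v$.

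Let $\cR(X,Y)$ be the kernel of $C^1(X,Y)\to C^1(\bar X,\bar Y)$. It is closed under composition with all of $C^0$, which gives (A1) and (A2). The algebra $\ck(X_v,X_v)$ maps onto the local algebra of chain endomorphisms of $\bar X_v$ with nilpotent kernel, which gives (A3). If $v$ and $w$ lie in a common cone, then $\Hom(\bar X_v,\Sigma\bar X_w)=0$, which is (A4).
\end{proof}

\begin{lemma}
\label{lem:last}
If $\cf$ has a frame, then every ray of $\cf$ is a ray of $\cf(A)$. If $\cf$ has a frame with $\cR=0$, then $\cf=\cf(A)$.
\end{lemma}
\begin{proof}
The first assertion follows from Lemma~\ref{lem:presilting}. Let $\cR=0$. Then the $X_v$ are indecomposable by (A3), and by (A4) the sum of the $X_v$ over the rays of any cone is presilting. So $\cf$ is a subfan of $\cf(A)$. Being complete, it is the whole fan.
\end{proof}

\subsection{A simple quotient}
\label{ss:simple}

Fix a frame $(\cx,\cR)$ on $\cf$ with $\cR\neq0$. Put $X_V=\bigoplus_{v\in V}X_v$ and
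\[
K=\ck(X_V,X_V),\qquad J=\rad K,\qquad R=\cR(X_V,X_V).
\]
The objects $X_v$ of $\ck$ have local endomorphism algebras, and they are pairwise non-isomorphic because their classes differ. Hence $J$ contains $\ck(X_v,X_w)$ for $v\neq w$, and $K/J=\prod_vD_v$, where $D_v$ is the residue division algebra of $\ck(X_v,X_v)$.

Choose a maximal $K$-subbimodule $R'$ of $R$, and let $\cR'\subseteq\cR$ be the corresponding $\ck$-subbimodule. The simple bimodule $N=R/R'$ is annihilated by $J$ on both sides. So there is a unique pair $(a,b)\in V\times V$ at which $\cR'$ differs from $\cR$, and
\[
N=\cR(X_a,X_b)/\cR'(X_a,X_b)
\]
is a $D_b$-$D_a$-bimodule.

\begin{lemma}
\label{lem:cases}
\begin{itemize}
\item[(a)] If $a$ and $b$ do not lie in a common cone, or if $\del J\not\subseteq R'$, then $(\cx,\cR')$ is a frame on $\cf$.
\item[(b)] If $\del J\subseteq R'$, then $a\neq b$ and $\del K\subseteq R'$.
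\end{itemize}
\end{lemma}
\begin{proof}
(a) By Lemma~\ref{lem:refinement}, $(\cx,\cR')$ is a system. It satisfies (A3), since $\ck'(X_v,X_v)$ is a subalgebra of $\ck(X_v,X_v)$. The only pair which can lose transversality is $(X_a,X_b)$, and (A4) does not concern this pair unless $a$ and $b$ lie in a common cone.

Assume that $\del J\not\subseteq R'$. By \eqref{eq:leibniz} and the inclusion $JR+RJ\subseteq R'$, the map $J\to N$ induced by $\del$ is a homomorphism of $K$-bimodules. It is non-zero, hence surjective. Therefore $\bar\del_{0,0}\colon\ck(X_a,X_b)\to N$ is surjective, and (A4) follows from Lemma~\ref{lem:refinement}.

(b) Suppose that $a=b$. By Lemma~\ref{lem:presilting} some perturbation $X_a\langle r\rangle$ is presilting, that is, $\del_{r,r}$ is surjective. By Lemma~\ref{lem:perturbation}(a), so is $\bar\del_{r,r}\colon\ck(X_a,X_a)\to N$. This map vanishes on the identity, and it vanishes on the radical because $\del J+JR+RJ\subseteq R'$. Thus $\dim_kN<\dim_kD_a$. This is impossible, as $N$ is a non-zero vector space over $D_a$.

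So $a\neq b$. For $\varphi\in K$, the class of $\del\varphi$ in $N$ depends only on the component of $\varphi$ in $\ck(X_a,X_b)$, and that component lies in $J$.
\end{proof}

\subsection{The functor}
\label{ss:functor}

In this subsection and the next we treat the case left open by Lemma~\ref{lem:cases}. Thus $\langle a,b\rangle$ is a 2-dimensional cone of $\cf$ and $\del K\subseteq R'$. Consider the hereditary algebra
\[
H=\begin{pmatrix}D_a&0\\ N&D_b\end{pmatrix}.
\]
Its indecomposable projective modules $Q_a$ and $Q_b$ satisfy
\begin{gather*}
\End_H(Q_a)=D_a,\qquad\End_H(Q_b)=D_b,\\
\Hom_H(Q_a,Q_b)=N,\qquad\Hom_H(Q_b,Q_a)=0.
\end{gather*}
Let $\ch_{ab}$ be the full subcategory of $\ch^b(\proj H)$ formed by the 2-term complexes $Q_a^p\to Q_b^q$ with $p,q\geq0$. There are no non-zero homotopies between such complexes, so the morphisms of $\ch_{ab}$ are the chain maps.

Let $\ce$ be the category whose objects are the perturbations
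\[
Y=(X_a^p\oplus X_b^q)\langle r\rangle,\qquad r\in\cR(X_a^p,X_b^q),
\]
and whose morphism spaces are the spaces $\ck'$ of Lemma~\ref{lem:refinement}. Such an object comes with a triangle $\Sigma^{-1}X_a^p\to X_b^q\to Y\to X_a^p$, which we regard as its presentation. The class $\bar r$ of $r$ modulo $\cR'$ is a $q\times p$ matrix over $N$, and we put
\[
\mathbb{P}(Y)=(Q_a^p\xrightarrow{\ \bar r\ }Q_b^q).
\]
The following is the analogue of \cite[Theorem 1.1]{Yang} that we need.

\begin{proposition}
\label{prop:functor}
The assignment $\mathbb{P}$ extends to a $k$-linear functor $\mathbb{P}\colon\ce\to\ch_{ab}$ with the following properties.
\begin{itemize}
\item[(a)] $\mathbb{P}$ is full, it is surjective on objects, and its kernel is a nilpotent ideal. In particular, $\ck'(Y,Y)$ is local if $\mathbb{P}(Y)$ is indecomposable.
\item[(b)] If $\Hom(\mathbb{P}(Y),\Sigma\mathbb{P}(Y'))=0$, then $(Y,Y')$ is transversal for $\cR'$.
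\end{itemize}
\end{proposition}
\begin{proof}
Write $Y=X\langle r\rangle$ and $Y'=X'\langle s\rangle$, where $X=X_a^p\oplus X_b^q$ and $X'=X_a^{p'}\oplus X_b^{q'}$.

(1) \emph{The functor on morphisms.} Reducing the entries of $\varphi\in\ck(X,X')$ modulo $J$ leaves a matrix $\varphi_a$ over $D_a$ and a matrix $\varphi_b$ over $D_b$. This defines a surjection
\[
\pi\colon\ck(X,X')\longrightarrow C^0(\mathbb{P}(Y),\mathbb{P}(Y')),\qquad\varphi\longmapsto(\varphi_a,\varphi_b),
\]
which is compatible with composition. Moreover,
\[
\cR(X,X')/\cR'(X,X')=\Hom_H(Q_a^p,Q_b^{q'})=C^1(\mathbb{P}(Y),\mathbb{P}(Y')).
\]
Since $\del K\subseteq R'$ and $J$ annihilates $N$, we have
\begin{equation}\label{eq:compare}
\bar\del_{r,s}\varphi=\bar s\varphi_a-\varphi_b\bar r=\del(\pi\varphi).
\end{equation}
So $\ck'(Y,Y')=\ker\bar\del_{r,s}$ is the preimage under $\pi$ of the space of chain maps $\mathbb{P}(Y)\to\mathbb{P}(Y')$. We set $\mathbb{P}(\varphi)=\pi\varphi$.

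(2) \emph{Proof of (a).} Fullness follows from (1), because $\pi$ is surjective. Every matrix over $N$ lifts to $\cR$, so $\mathbb{P}$ is surjective on objects. The kernel consists of matrices with entries in the nilpotent ideal $J$.

(3) \emph{Proof of (b).} By \eqref{eq:compare} and the surjectivity of $\pi$,
\[
\cok\bar\del_{r,s}\cong\Hom(\mathbb{P}(Y),\Sigma\mathbb{P}(Y')).
\]
The pair $(X,X')$ is transversal for $\cR$ by (A4). Now apply Lemma~\ref{lem:refinement}.
\end{proof}

\subsection{Subdividing the edge}

We keep the assumptions of Section~\ref{ss:functor}.

\begin{proposition}
\label{prop:step}
There is a frame on a fan $\cf'$ which is obtained from $\cf$ by a finite non-empty sequence of edge subdivisions.
\end{proposition}
\begin{proof}
(1) \emph{$H$ is $\tau$-tilting finite.} Let $Z=(Q_a^p\to Q_b^q)$ be indecomposable and presilting, and choose $Y\in\ce$ with $\mathbb{P}(Y)=Z$. By Proposition~\ref{prop:functor}, $\ck'(Y,Y)$ is local and $(Y,Y)$ is transversal for $\cR'$. Lemma~\ref{lem:presilting}, applied to the system $(\{Y\},\cR')$, shows that $[Y]=pa+qb$ is a ray of $\cf(A)$. Since $a$ and $b$ are linearly independent, only finitely many pairs $(p,q)$ occur. Each pair determines $Z$ by Theorem~\ref{thm:known}(a). The only indecomposable minimal 2-term complexes over $H$ outside $\ch_{ab}$ are $Q_a$ and $\Sigma Q_b$, so the claim follows.

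(2) \emph{The fan $\cf'$.} Order the indecomposable presilting objects of $\ch_{ab}$ by the slopes of their classes:
\[
Z_0=\Sigma Q_a,\ Z_1,\ \ldots,\ Z_l=Q_b,\qquad Z_i=(Q_a^{p_i}\to Q_b^{q_i}).
\]
By (1) the planar fan $\cf(H)$ is complete. Hence each $Z_i\oplus Z_{i+1}$ is presilting, and the classes of its two summands form a basis. We have $l\geq2$, because $\Hom(\Sigma Q_a,\Sigma Q_b)=N\neq0$. Put $c_i=p_ia+q_ib$, and let $\cf'$ be the fan given by Lemma~\ref{lem:plane}.

(3) \emph{The frame.} Keep the complexes $X_v$ for $v\in V$. For $0<i<l$ choose $X_{c_i}\in\ce$ with $\mathbb{P}(X_{c_i})=Z_i$. The same equality holds for $X_{c_0}=X_a$ and $X_{c_l}=X_b$. Together with $\cR'$, these complexes form a system by Lemma~\ref{lem:refinement}. Condition (A3) holds for the old rays since $\ck'\subseteq\ck$, and for the new rays by Proposition~\ref{prop:functor}(a).

For (A4), let $v$ and $w$ lie in a common cone of $\cf'$. If both are among $c_0,\ldots,c_l$, then they are equal or consecutive, and Proposition~\ref{prop:functor}(b) applies. Otherwise one of them lies in $V\setminus\{a,b\}$. Write $X_v=X\langle r\rangle$ and $X_w=X'\langle s\rangle$. The rays indexing the summands of $X$ and $X'$ lie in one cone of $\cf$, so $(X,X')$ is transversal for $\cR$. Either $X_a$ does not occur in $X$, or $X_b$ does not occur in $X'$. Thus $\cR'(X,X')=\cR(X,X')$, and $(X_v,X_w)$ is transversal for $\cR'$ by Lemma~\ref{lem:refinement}.
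\end{proof}

\subsection{The subdivision theorem}

\begin{theorem}
\label{thm:subdivision}
Let $A$ be a $\tau$-tilting finite algebra over any field $k$, and let $I\subseteq\rad A$ be an ideal. Then $\cf(A)$ is obtained from $\cf(A/I)$ by finitely many edge subdivisions. In particular, $\Delta(A)\in\cs_n$.
\end{theorem}
\begin{proof}
(1) \emph{We may assume that $k$ is infinite.} Let $x$ be an indeterminate. If $D$ is a finite-dimensional division algebra over $k$, then $D\otimes_kk(x)$ is a central localisation of the domain $D[x]$ and is finite-dimensional over $k(x)$. So it is a division algebra. Hence extension of scalars to $k(x)$ takes finite-dimensional local algebras to local algebras. It therefore preserves indecomposable projective modules and indecomposable presilting complexes, and it identifies $\cf(A)$ with a subfan of $\cf(A\otimes_kk(x))$. The two fans are equal because $\cf(A)$ is complete. The same applies to $A/I$.

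(2) \emph{The iteration.} Start with the frame on $\cf(A/I)$ given by Lemma~\ref{lem:first}. As long as $\cR\neq0$, choose $R'$ as in Section~\ref{ss:simple}. By Lemma~\ref{lem:cases} and Proposition~\ref{prop:step}, we can pass to a new frame in one of two ways:
\begin{itemize}
\item[(i)] the fan and the complexes are unchanged, and $\dim_kR$ decreases;
\item[(ii)] the fan undergoes at least one edge subdivision.
\end{itemize}
By Lemma~\ref{lem:last}, none of these fans has more rays than $\cf(A)$. So (ii) occurs only finitely often. Any run of consecutive steps of type (i) is finite as well. Hence we reach a frame with $\cR=0$, and its fan is $\cf(A)$ by Lemma~\ref{lem:last}.

The last assertion is the case $I=\rad A$.
\end{proof}

\begin{remark}
\begin{itemize}
\item[(a)] The order of the subdivisions matters. Let $A$ be hereditary of type $A_3$ with $\Hom_A(P_2,P_1)=\Hom_A(P_2,P_3)=k$, and put $e_i=[P_i]$. Then $\cf(A)$ is obtained by subdividing
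\[
\langle e_1,-e_2\rangle,\qquad\langle e_3,-e_2\rangle,\qquad\langle e_3,e_1-e_2\rangle
\]
in this order. Exchanging the last two steps creates the cone $\langle -e_2,e_1-e_2+e_3\rangle$, which is not in $\cf(A)$. Such a step cannot occur in the proof, because $R'$ is a subbimodule over the endomorphism algebra of all the $X_v$, and not only of $X_a\oplus X_b$.
\item[(b)] Every member of $\cs_3$ has a vertex of degree four. So the boundary of the icosahedron, although flag and polytopal, is not of the form $\Delta(A)$.
\end{itemize}
\end{remark}

\section{The conjectures of Gal and Nevo--Petersen}

In this section we deduce Theorem~\ref{thm:main-2}, first for algebras and then for rigid objects in triangulated categories.

\subsection{$\tau$-tilting finite algebras}

\begin{theorem}
\label{thm:gamma}
Let $A$ be $\tau$-tilting finite. Then there is a flag complex with exactly $\gamma_i(\Delta(A))$ faces of cardinality $i$, for all $i$. Moreover,
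\[
0\leq\gamma_i(\Delta(A/I))\leq\gamma_i(\Delta(A))
\]
for all $i$ and all ideals $I$ of $A$.
\end{theorem}
\begin{proof}
The first assertion, and the second one for $I\subseteq\rad A$, follow from Theorem~\ref{thm:subdivision} and Proposition~\ref{prop:combinatorics}.

For arbitrary $I$, put $B=A/(I\cap\rad A)$. The image of $I$ in $B$ is an ideal which meets the radical trivially. So $B$ is the product of $A/I$ and a semisimple algebra, and $\Delta(B)$ is an iterated suspension of $\Delta(A/I)$. Suspension multiplies the $h$-polynomial by $1+t$. Hence $\gamma_i(\Delta(A/I))=\gamma_i(\Delta(B))$, and we are back in the first case.
\end{proof}

\subsection{Objects finitely presented by a rigid object}

Let $\ct$ be a Hom-finite idempotent-complete algebraic triangulated $k$-category, and let $M\in\ct$ satisfy $\Hom_\ct(M,\Sigma M)=0$. Put $A=\End_\ct(M)$. Let $\fpr(M)$ be the full subcategory of cones of morphisms in $\add M$, and let $[\Sigma M]$ be the ideal of morphisms factoring through $\add\Sigma M$. An object $X\in\fpr(M)$ is \emph{relative rigid} if $[\Sigma M](X,\Sigma X)=0$. The indecomposable relative rigid objects are the vertices of a simplicial complex $\Delta(M)$, whose faces are the sets with relative rigid direct sum.

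\begin{corollary}
\label{cor:rigid}
If $\Delta(M)$ is finite, then it is obtained from the boundary of a cross-polytope by edge subdivisions. Its $\gamma$-vector is the $f$-vector of a flag complex, and in particular it is non-negative.
\end{corollary}
\begin{proof}
By \cite[Theorem 1.1 and Lemma 3.4]{Yang}, there is an additive functor $\mathbb{P}_M$ from $\fpr(M)$ to the homotopy category of 2-term complexes over $A$ with the following properties. It is bijective on isomorphism classes, it preserves and reflects indecomposability, and
\[
[\Sigma M](X,\Sigma Y)\cong\Hom(\mathbb{P}_M(X),\Sigma\mathbb{P}_M(Y))
\]
for all $X,Y\in\fpr(M)$. Thus $\Delta(M)\cong\Delta(A)$, and Theorems~\ref{thm:subdivision} and~\ref{thm:gamma} apply.
\end{proof}

If $\ct$ is 2-Calabi--Yau and $M$ is cluster-tilting, then the facets of $\Delta(M)$ are the basic cluster-tilting objects of $\ct$, see \cite{Yang}. So the corollary covers every such category with finitely many cluster-tilting objects. Loops and 2-cycles in their quivers are allowed.

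\section{Finite Coxeter groups and Stembridge's theorem}

In this section we prove Theorem~\ref{thm:main-3}. Here there is no bimodule to select an edge of the whole fan, so we cut the cones one at a time. This is enough for $\gamma$-positivity. The tools are Stanley's local $h$-polynomials \cite{Stanley}, whose use for $\gamma$-vectors is due to Athanasiadis \cite{Ath12}.

\subsection{Splittable cells}

Let $\cg$ be a finite complete simplicial fan in $\mathbb{R}^n$, not necessarily rational. A \emph{cell} is a simplicial cone which is a union of cones of $\cg$. Faces of cells are cells. We define \emph{splittable} cells recursively.
\begin{itemize}
\item[-] Every cone of $\cg$ is splittable.
\item[-] A cell $\langle U,a,b\rangle$ is splittable if there is $c$ in the relative interior of $\langle a,b\rangle$ such that $\langle U,a,c\rangle$ and $\langle U,b,c\rangle$ are splittable cells.
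\end{itemize}
In the second case, a face of $\langle U,a,b\rangle$ is either a face of one of the two halves or is cut by $c$ into two such faces. By induction, faces of splittable cells are splittable.

\begin{proposition}
\label{prop:splittable}
Assume that all orthants of some system of linear coordinates are splittable cells. Then the simplicial complex $\Delta$ underlying $\cg$ satisfies $\gamma_i(\Delta)\geq0$ for all $i$.
\end{proposition}
\begin{proof}
For a cell $\sigma$ put
\[
\iota(\sigma)=\sum_{G}t^{\dim G}(1-t)^{\dim\sigma-\dim G},\qquad
\ell(\sigma)=\sum_{\rho\leq\sigma}(-t)^{\dim\sigma-\dim\rho}\,\iota(\rho).
\]
Here $G$ runs through the cones of $\cg$ whose relative interior lies in that of $\sigma$, and $\rho$ runs through the faces of $\sigma$. M\"obius inversion gives $\iota(\sigma)=\sum_{\rho\leq\sigma}t^{\dim\sigma-\dim\rho}\ell(\rho)$. Summing over the cones of the orthant fan, we get
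\begin{equation}\label{eq:local}
h(\Delta)=\sum_\sigma(1-t)^{n-\dim\sigma}\iota(\sigma)=\sum_\rho(1+t)^{n-\dim\rho}\ell(\rho),
\end{equation}
since each coordinate vanishing on $\rho$ contributes a factor $2t+(1-t)$.

It remains to show that for a splittable cell $\sigma$ of dimension $d$, the polynomial $\ell(\sigma)$ is a non-negative integer combination of the $t^i(1+t)^{d-2i}$. We use induction on the number of cones of $\cg$ contained in $\sigma$. If $\sigma\in\cg$, then $\ell(\sigma)$ is $1$ for $d=0$ and $0$ otherwise. Let $\sigma=\langle U,a,b\rangle$ be split at $c$. For each $U'\subseteq U$, the decomposition of the relative interior gives
\[
\iota\langle U',a,b\rangle=\iota\langle U',a,c\rangle+\iota\langle U',b,c\rangle+(1-t)\,\iota\langle U',c\rangle.
\]
Put $j_S=\sum_{U'\subseteq U}(-t)^{|U\setminus U'|}\iota\langle U',S\rangle$. Then $j_{ab}=j_{ac}+j_{bc}+(1-t)j_c$. For distinct $x,y\in\{a,b,c\}$, the definition of $\ell$ reads
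\begin{gather*}
\ell\langle U,x,y\rangle=j_{xy}-tj_x-tj_y+t^2j_\emptyset,\\
\ell\langle U,c\rangle=j_c-tj_\emptyset,\qquad\ell\langle U\rangle=j_\emptyset.
\end{gather*}
Therefore
\[
\ell(\sigma)=\ell\langle U,a,c\rangle+\ell\langle U,b,c\rangle+(1+t)\,\ell\langle U,c\rangle+t\,\ell\langle U\rangle.
\]
The four cells on the right are splittable and properly contained in $\sigma$. Their dimensions are $d$, $d$, $d-1$ and $d-2$, so the induction hypothesis gives the claim. The proposition now follows from \eqref{eq:local}.
\end{proof}

\subsection{Stembridge's result}

Let $W$ be a finite Coxeter group of rank $n$, acting on $\mathbb{R}^n$ as a reflection group, and let $\cg$ be the fan cut out by its mirrors. The $h$-polynomial of the underlying complex is the Eulerian polynomial $\sum_{w\in W}t^{\des(w)}$, where $\des(w)$ is the number of descents of $w$.

We use one classical fact \cite[Chapter V, \S4]{Bourbaki}. If all dihedral angles of an $n$-dimensional simplicial cone in Euclidean $n$-space have the form $\pi/m$ with integers $m\geq2$, then the cone is a chamber of the finite group generated by the reflections in its walls. Cutting a simplex by mirrors through its faces of codimension two is also the starting point of Felikson's work on Coxeter decompositions \cite{Felikson}.

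\begin{theorem}
\label{thm:coxeter}
The orthants bounded by the mirrors of the simple reflections are splittable cells of $\cg$. Consequently, the Eulerian polynomial of $W$ is a non-negative integer combination of the polynomials $t^i(1+t)^{n-2i}$.
\end{theorem}
\begin{proof}
Call a set of mirrors \emph{closed} if, with any two distinct mirrors, it contains all mirrors of $W$ through their intersection. Call an $n$-dimensional cell \emph{generating} if the only closed set containing its walls is the set of all mirrors.

(1) \emph{The orthants are generating.} If a closed set contains the mirrors of two reflections $s$ and $s'$, then it contains the mirror of $ss's$. Every reflection arises from a simple one by repeated conjugation with simple reflections.

(2) \emph{Every generating cell is splittable.} Let $\sigma$ be generating, with walls $L_1,\ldots,L_n$. We use induction on the number of chambers in $\sigma$.

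Suppose first that, for some $i\neq j$, a mirror $L\supseteq L_i\cap L_j$ meets the interior of $\sigma$. Let $a$ and $b$ generate the rays of $\sigma$ opposite to $L_i$ and $L_j$. Then $L$ contains the other rays of $\sigma$, and it meets the relative interior of $\langle a,b\rangle$ in a ray. So $L$ cuts $\sigma$ into two cells of the shape required in the definition. The walls of each half are obtained from those of $\sigma$ by replacing $L_i$ or $L_j$ by $L$. A closed set containing them also contains the replaced wall. Hence both halves are generating, and they are splittable by induction.

Suppose now that there is no such mirror. Let $m_{ij}$ be the number of mirrors of $W$ containing $L_i\cap L_j$. These mirrors are equally spaced, so the dihedral angle of $\sigma$ between $L_i$ and $L_j$ is $\pi/m_{ij}$. Hence $\sigma$ is a chamber of the subgroup $W'$ generated by the reflections in its walls, and every mirror of $W$ through $L_i\cap L_j$ is a mirror of $W'$. The intersection of any two distinct mirrors of $W'$ is a $W'$-translate of some $L_i\cap L_j$. So the mirrors of $W'$ form a closed set. Since $\sigma$ is generating, we get $W'=W$, and $\sigma\in\cg$.

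The last assertion follows from Proposition~\ref{prop:splittable}.
\end{proof}

\end{document}
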